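\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\title{Kernels of Lefschetz operators by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu recently described the kernels of products of semiample classes, proved a kernel decoupling theorem for Lefschetz modules, and deduced a conjecture of Shenfeld--van Handel and Hu--Xiao. We give short proofs of these theorems with the same hypotheses and conclusions. Decoupling is derived from the axioms of a Lefschetz module by linear algebra and compactness, and so is the descent lemma. The geometric statements are proved without the decomposition theorem.
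\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth complex projective variety $X$ of dimension $n$, a product of $m$ K\"ahler classes acts injectively on $H^j(X)=H^j(X,\CC)$ whenever $m+j\le n$ \cite{DN,Cat}. A product of nef classes may have a kernel. For a single semiample class, de Cataldo and Migliorini showed that the hard Lefschetz theorem can fail only because of subvarieties \cite{dCM02}. In degree $(1,1)$ the kernel governs equality in the Khovanskii--Teissier inequality. A description of it was proposed by Shenfeld--van Handel \cite[\S16.2]{SvH} and made precise by Hu--Xiao \cite{HX}. Hu \cite{Hu} has now determined these kernels in a natural range of degrees. The purpose of this paper is to simplify his proofs.

Subvarieties are irreducible, and a nef class is a limit of K\"ahler classes. Given $\cL=(L_1,\dots,L_m)$, an exponent $\alpha$ and a nonempty $I\subset[m]$, we put
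\[
\cL^\alpha=\prod_i L_i^{\alpha_i},\qquad L_I=\sum_{i\in I}L_i,\qquad \alpha_I=\sum_{i\in I}\alpha_i,\qquad |\alpha|=\alpha_{[m]}.
\]
Exponents $\alpha$ always lie in $\mathbb{Z}_{>0}^m$.

\subsection{Pure and mixed Lefschetz properties}
Let $1\le 2l-1\le d\le n$ and $1\le m\le d-2l+2$. Following \cite{Hu}, a collection $\cL$ of $m$ semiample line bundles is \emph{$d$-lef below degree $l$} if $\cL^\alpha\cdot[V]\ne0$ for all subvarieties $V$ of codimension $k<l$ and all $\alpha$ with $|\alpha|=d-2k$.

\begin{thrm}\label{geom}
Suppose that $\cL$ is $d$-lef below degree $l$. Let $0\le j\le 2l$ and $|\alpha|=d-j$.
\begin{enumerate}
\item If $j<2l$, then $\cL^\alpha$ is injective on $H^j(X)$.
\item If $j=2l$, then the classes of the subvarieties $V$ of codimension $l$ with $\cL^\alpha\cdot[V]=0$ form a basis of $\ker\cL^\alpha\cap H^{2l}(X)$.
\end{enumerate}
\end{thrm}

In case (2) the kernel lies in $H^{l,l}(X)$. Conversely, injectivity of the $\cL^\alpha$ on $H^{k,k}(X)$ for $k<l$ implies lefness, because $[V]\ne0$. Thus Theorem \ref{geom} contains Theorems 1.2--1.5 of \cite{Hu}.

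\subsection{The Lefschetz-module approach}
The passage from one class to several takes place in a complex Lefschetz module, whose definition is recalled in Section \ref{secmod}. The next statement combines Theorems 1.8 and 1.9 of \cite{Hu}.

\begin{thrm}\label{alg}
Let $M$ be a complex Lefschetz module of degree $n$. Let $2l-1\le d\le n$ and $1\le m\le d-2l+2$, and let $L_1,\dots,L_m$ be nef. The following conditions are equivalent.
\begin{enumerate}
\item $\cL^\alpha$ is injective on $M^k$ for all $k<l$ and all $\alpha$ with $|\alpha|=d-2k$.
\item $L_I^{|I|+d-m-2k}$ is injective on $M^k$ for all $k<l$ and all nonempty $I\subset[m]$.
\end{enumerate}
When they hold, every $\alpha$ with $|\alpha|=d-2l$ satisfies
\[
\ker\cL^\alpha\cap M^l=\sum_{\emptyset\ne I\subset[m]}\ker L_I^{\alpha_I}\cap M^l.
\]
\end{thrm}

It leads to the conjecture mentioned above, in the form proved in \cite[Theorem 1.10]{Hu}.

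\begin{thrm}\label{nef}
Let $L_1,\dots,L_{n-2}\in H^{1,1}(X,\RR)$ be nef, with $L_I^{|I|+2}\ne0$ for all nonempty $I\subset[n-2]$. Then the kernel of $L_1\cdots L_{n-2}$ on $H^{1,1}(X,\RR)$ is spanned by the classes of the prime divisors that this product annihilates.
\end{thrm}

\subsection{Methods and earlier work}
Hu treats a single semiample class with the decomposition theorem and the description of the perverse filtration in \cite{dCM05}. His proof of Theorem \ref{alg} uses the invariance of weight filtrations \cite{CK}, the descent lemma and the purity theorem \cite{CKS}, and the decomposition theorem for Lefschetz modules \cite{AHL}. For Theorem \ref{nef} he also uses the main theorem of \cite{HX}. We use none of these results, and we do not assume the mixed Hodge--Riemann relations.

Our proof of Theorem \ref{alg} quotes nothing beyond linear algebra. Its main step is an exchange lemma, which in the simplest case reads
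\[
\ker AB=\ker A+\ker B+\ker (A+B)^2 .
\]
We prove it by computing the square of one element in two ways, which give opposite signs. A similar computation, combined with compactness, proves the descent lemma. For the geometric theorems we add classical Hodge theory, Artin vanishing, one weight argument of Deligne (for linear independence only), and the K\"ahler form of Kodaira's lemma (for Theorem \ref{nef} only).

Several ideas are borrowed.
\begin{itemize}
\item Lemma \ref{weak} is a variant of the Lefschetz theorem with large fibres \cite[II.1]{GM}. Combining such a theorem with the Hodge--Riemann relations and with weights is the method of \cite{dCM02}.
\item The descent lemma is due to Cattani--Kaplan--Schmid \cite{CKS}; see also \cite{KK}. Lemma \ref{chain} is analogous to the splitting $\operatorname{im}(\mathrm{can})\oplus\ker(\mathrm{var})$ in \cite{Sai}. Comparing signs in adjacent degrees is a standard device in that theory.
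\item The exchange lemma is the case of purity that is needed here. Hu obtains it from \cite{CKS,AHL}.
\item The induction for linear independence follows \cite[\S3.2]{Hu}.
\item Proposition \ref{nefsingle} is a case of \cite[Theorem A]{HX}. The first step of our proof is their local Hodge index argument, modelled on \cite{SvH}, carried out on a single modification.
\end{itemize}
Hu credits Li and Zheng with a criterion essentially equivalent to the first part of Theorem \ref{alg}; see \cite{LZ}. We have not had access to the full text of that paper and make no comparison with its method.

Section \ref{secsingle} deals with one semiample class. Section \ref{secmod}, which is independent of it, proves Theorem \ref{alg}. Theorems \ref{geom} and \ref{nef} are deduced in Section \ref{secapp}.

\section{Kernel characterizations for a single class}\label{secsingle}

\subsection{A weak Lefschetz lemma}
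Let $f:X\to\PP^N$ be a morphism and $\Lambda\subset\PP^N$ a linear subspace of codimension $c\ge1$. Put $Y=f^{-1}(\Lambda)$ and $U=X\setminus Y$. For a subvariety $V\subset X$, set
\[
\delta(V)=2\codim V+\max\{0,\ \dim f(V)-c+1\}.
\]
We use Artin vanishing \cite[XIV]{SGA4}: a constructible sheaf on an affine variety has no cohomology in degrees above the dimension of its support.

\begin{lem}\label{weak}
Let $Z\subset X$ be Zariski closed. If $\delta(V)>i$ for all subvarieties $V\not\subset Z$, then $H^{2n-i}(U,U\cap Z)=0$.
\end{lem}

\begin{proof}
The Leray spectral sequence of the proper map $U\to\PP^N\setminus\Lambda$ reads
\[
H^p(\PP^N\setminus\Lambda,\mathcal{F}^q)\Longrightarrow H^{p+q}(U,U\cap Z),
\]
where $\mathcal{F}^q$ is constructible with stalks $H^q_c(f^{-1}(y)\setminus Z)$. Suppose that the $(p,q)$ term is nonzero, and let $s$ be the dimension of the support of $\mathcal{F}^q$. Then $p\le 2s$. Since $\PP^N\setminus\Lambda$ is covered by $c$ affine open sets, Artin vanishing and Mayer--Vietoris also give $p\le s+c-1$.

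Over the support of $\mathcal{F}^q$ we have $\dim(f^{-1}(y)\setminus Z)\ge q/2$. So there is a subvariety $V\not\subset Z$ with $\dim f(V)=s$ and $\dim V\ge s+q/2$. Therefore
\[
p+q\le\min\{2s,s+c-1\}+2\dim V-2s=2n-\delta(V)<2n-i.\qedhere
\]
\end{proof}

\subsection{Kernel characterizations}

\begin{prop}\label{single}
Let $L$ be semiample and $d$-lef below degree $l$. Let $0\le j\le 2l$ and $1\le c\le d-j$. Then $\ker L^c\cap H^j(X)$ is zero if $j<2l$. If $j=2l$, it is spanned by the classes of the subvarieties $V$ of codimension $l$ with $L^c\cdot[V]=0$.
\end{prop}

\begin{proof}
After taking a multiple, $L=f^*\mathcal{O}(1)$ for some $f:X\to\PP^N$. Then $L^k\cdot[V]\ne0$ if and only if $\dim f(V)\ge k$. Choose $\Lambda$ general of codimension $c$, so that $Y$ is smooth of pure dimension $n-c\ge j$ and has class $L^c$. Call $V$ \emph{exceptional} if $\codim V=l$ and $\dim f(V)<c$. By lefness,
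\begin{equation}\label{delta}
\delta(V)\ge d-c+1>j\ \text{ if }\codim V<l,\qquad \delta(V)\ge 2l\ \text{ if }\codim V\ge l,
\end{equation}
and the last inequality is strict unless $V$ is exceptional. Poincar\'e duality gives $H^i(X,Y)=H^i_c(U)\cong H_{2n-i}(U)$. By Lemma \ref{weak} with $Z=\emptyset$, this group vanishes for $i<j$, and also for $i=j$ if $j<2l$.

Let $x\in H^{p,q}(X)$ with $p+q=j$ and $L^cx=0$. We claim that $x|_Y=0$. By the projection formula, $x|_Y$ is orthogonal to every class restricted from $X$. Fix a K\"ahler class $\omega$. Since $H^{j-2}(X)\to H^{j-2}(Y)$ is onto, Poincar\'e duality on $Y$ gives $\omega^{n-c-j+1}x|_Y=0$. So $x|_Y$ is primitive, and $\int_Y\omega^{n-c-j}x\bar x=0$. The Hodge--Riemann relations on the components of $Y$ prove the claim. Hence $x$ comes from $H^j(X,Y)$, which settles the case $j<2l$.

Let $j=2l$, and let $Z$ be the closure of the union of the exceptional subvarieties. Consider a component $W$ of $Z$, of codimension $k\le l$. The exceptional subvarieties in $W$ are dense in $W$, and along them the fibres of $f|_W$ have local dimension at least $n-l-c+1$. The same bound then holds for the general fibre, so $\dim f(W)\le c+l-k-1$. If $k<l$, this contradicts $\dim f(W)\ge d-2k\ge c+2l-2k$. Thus every component of $Z$ is exceptional.

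By \eqref{delta} and Lemma \ref{weak}, the map $H_{2n-2l}(U\cap Z)\to H_{2n-2l}(U)$ is onto. The Poincar\'e dual of $x$ therefore comes from $H_{2n-2l}(Z)$, which is spanned by the components of $Z$.
\end{proof}

\section{Decoupling for Lefschetz modules}\label{secmod}

\subsection{Lefschetz modules}
Let $G=\bigoplus_{k\ge0}G^k$ be a finite-dimensional graded complex vector space, with a Hermitian form $Q$ and a self-adjoint operator $\omega$ of degree one. We call $G$ \emph{polarized of degree $n$} if the following conditions hold.
\begin{itemize}
\item $Q$ is nondegenerate, and $Q(G^i,G^j)=0$ for $i+j\ne n$.
\item For $2k\le n$, the map $\omega^{n-2k}:G^k\to G^{n-k}$ is bijective.
\item For $2k\le n$, the form $(-1)^kQ(x,\omega^{n-2k}x)$ is positive definite on the primitive space $P^k=\ker\omega^{n-2k+1}\cap G^k$.
\end{itemize}
By the Lefschetz decomposition, the numbers $\dim P^k$ determine $G$ up to isometric isomorphism. Moreover, a homogeneous element killed by $\omega$ has the form $\omega^{n-2k}y$ with $y\in P^k$. A graded $\omega$-stable subspace on which $Q$ is nondegenerate is an orthogonal direct summand, and hence is polarized.

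Let $R$ be a finite-dimensional graded commutative real algebra, and $\cK\subset R^1$ a nonempty open convex cone. A \emph{complex Lefschetz module of degree $n$} is a graded $R\otimes\CC$-module $M$ with a Hermitian form $Q$, such that $R$ acts by self-adjoint operators and every $\omega\in\cK$ polarizes $M$ in degree $n$. Elements of $\overline{\cK}$ are called nef.

We fix $M$ and $\omega\in\cK$. For homogeneous $\Theta\in R$, we give $M_\Theta=M/\ker\Theta$ the nondegenerate form $Q(x,\Theta y)$.

\subsection{Descent}
A \emph{chain} consists of polarized spaces $G_t$ of degree $n-t$, for $t\ge0$, and degree-preserving maps $\varphi:G_t\to G_{t+1}$ commuting with $\omega$. We require that the adjoints $\psi:G_{t+1}\to G_t$, which have degree one, satisfy
\[
\varphi\psi=\psi\varphi\quad\text{on }G_t\text{ for }t\ge1 .
\]
Note that $G_t=0$ for $t>n$.

\begin{lem}\label{chain}
In a chain, $\psi\varphi x=0$ implies $\varphi x=0$. Moreover, $Q$ is nondegenerate on $\varphi^tG_0$ for every $t$.
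\end{lem}

\begin{proof}
We prove that $S=\varphi G_t\cap\ker\psi$ is zero by descending induction on $t$. This is clear for $t\ge n$. On $S\subset G_{t+1}$ we have $\psi\varphi=\varphi\psi=0$, so $\varphi S=0$ by induction.

Suppose that $S\ne0$. Being graded and $\omega$-stable, $S$ contains an element $\omega^ry$ with $y\in G_{t+1}^k$ nonzero and primitive, where $r=n-t-1-2k$. We claim that $\psi y=0$. This is clear if $r=0$. If $r\ge1$, the equations $\omega^r\psi y=0$ and $\omega^r\varphi y=0$ say that $\psi y\in G_t^{k+1}$ and $\varphi y\in G_{t+2}^k$ are primitive. Since $\varphi\psi y=\psi\varphi y$,
\[
Q(\psi y,\omega^{r-1}\psi y)=Q(\varphi y,\omega^{r-1}\varphi y).
\]
The left side has sign $(-1)^{k+1}$ unless $\psi y=0$, whereas the right side is zero or has sign $(-1)^k$. This proves the claim. Writing $\omega^ry=\varphi x$, we get $Q(\omega^ry,y)=Q(x,\psi y)=0$, a contradiction. So $S=0$, which is the first assertion.

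As $\ker\psi=(\varphi G_t)^\perp$, we obtain an orthogonal decomposition $G_{t+1}=\varphi G_t\oplus\ker\psi$. The second summand is killed by $\psi\varphi=\varphi\psi$, hence by $\varphi$. Thus $\varphi G_{t+1}=\varphi^2G_t$. It follows that $\varphi^{t+1}G_0=\varphi G_t$, which is nondegenerate.
\end{proof}

\begin{prop}[Descent lemma]\label{descent}
If $\Theta$ is a product of $m$ nef classes, then $M_\Theta$ is a Lefschetz module of degree $n-m$. In particular,
\begin{equation}\label{cancel}
\ker(\Theta\omega^r)\cap M^k=\ker\Theta\cap M^k\qquad\text{whenever }m+r+2k\le n .
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $L\in R^1$ such that $\omega$ polarizes $M_{L^t}$ in degree $n-t$ for all $t\ge0$. It suffices to prove $\overline{\cK}\subset\Omega$. Indeed, $\omega\in\cK$ is arbitrary, so this gives the case $m=1$, and we can iterate.

\emph{The set $\Omega$ is closed.} Let $L_\nu\in\Omega$ converge to $L$. The spaces $M_{L_\nu^t}$ form a chain, in which $\varphi_\nu$ is the projection and $\psi_\nu$ is multiplication by $L_\nu$. Their dimensions are bounded. After passing to a subsequence, we may identify them isometrically with fixed polarized spaces $G_t$, using the identity on $G_0=M$. The maps $\varphi$ that make $(G_t)$ a chain form a closed cone in a finite-dimensional vector space. Fix a norm on that space.

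Suppose that $(\varphi_\nu)$ is unbounded. Along a subsequence, $\|\varphi_\nu\|\to\infty$ and $\varphi_\nu/\|\varphi_\nu\|$ converges to a chain $\varphi\ne0$. On $G_0$ we have $\psi\varphi=\lim L_\nu/\|\varphi_\nu\|^2=0$. But if $\psi\varphi=0$ on $G_t$, then $\varphi=0$ on $G_t$ by Lemma \ref{chain}, and so $\psi\varphi=\varphi\psi=0$ on $G_{t+1}$. Hence $\varphi=0$, a contradiction.

We may therefore assume that $\varphi_\nu$ converges to a chain $\varphi$. Then $Q(\varphi^tx,\varphi^ty)=Q(x,L^ty)$ for $x,y\in M$. By Lemma \ref{chain}, $\varphi^tM$ is nondegenerate. It is thus polarized and isometric to $M_{L^t}$. So $L\in\Omega$.

\emph{The set $\Omega\cap\cK$ is open and contains $\omega$.} For $L\in\cK$, the map $L^t$ is injective on $M^k$ when $r=n-t-2k\ge0$. So $L\in\Omega$ if and only if, for all such $t$ and $k$, the map $L^t\omega^r$ is injective on $M^k$ and
\[
(-1)^kQ(x,L^t\omega^rx)>0\quad\text{for all nonzero }x\in\ker(L^t\omega^{r+1})\cap M^k .
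\]
These conditions hold for $L=\omega$. They are open in $L$, by compactness of the unit sphere of $M^k$.

Since $\cK$ is connected, $\overline{\cK}\subset\Omega$. Equation \eqref{cancel} is the hard Lefschetz property of $M_\Theta$.
\end{proof}

\subsection{Weak Hodge--Riemann relations}

\begin{lem}\label{middle}
Suppose that $n=2k$. Let $N$ be nef, put $Z=\ker N\cap M^{k-1}$, and assume that $Q(z,\omega^2z)\ne0$ for all nonzero $z\in Z$. If $a\in M^k$ is killed by $N$ and orthogonal to $\omega Z$, then $(-1)^kQ(a,a)\ge0$. Equality forces $a\in NM^{k-1}$.
\end{lem}

\begin{proof}
The spaces $NM^{k-1}$ and $\omega Z$ are orthogonal, and $Q$ is definite on the second. So their sum $S$ is direct and has dimension $\dim M^{k-1}$. If $W$ is a complement of $Z$ in $M^{k-1}$, then in the Grassmannian
\[
(N+\varepsilon\omega)M^{k-1}=(N+\varepsilon\omega)W+\omega Z\longrightarrow S\qquad(\varepsilon\to0^+).
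\]
The orthogonal complements in $M^k$ of these spaces are the primitive spaces of $N+\varepsilon\omega\in\cK$. They converge to $S^\perp$, so $(-1)^kQ$ is positive semidefinite on $S^\perp$, which contains $a$. If $Q(a,a)=0$, then $a\in S^{\perp\perp}=S$ by Cauchy--Schwarz. Being orthogonal to $\omega Z$, it lies in $NM^{k-1}$.
\end{proof}

Fix $l\ge0$. For a product $\Theta$ of $m\le n-2l$ nef classes, possibly empty, define a Hermitian form on $M^l$ by
\[
h_\Theta(x,y)=(-1)^lQ(x,\Theta\omega^{n-2l-m}y),\qquad h_\Theta(x)=h_\Theta(x,x).
\]

\begin{lem}\label{pos}
Let $C$ be nef, with $\Theta C^2$ injective on $M^{l-1}$. If $x\in M^l$ and $\Theta Cx=0$, then $h_\Theta(x)\ge0$, with equality only if $\Theta x=0$.
\end{lem}

\begin{proof}
The Lefschetz module $M_{\Theta\omega^{n-2l-m}}$ has degree $2l$. By \eqref{cancel}, $C^2$ is injective on its part of degree $l-1$. Apply Lemma \ref{middle} to it, with $N=C$ and $Z=0$. This gives the inequality. In case of equality, $[x]=C[y]$ with $C^2[y]=0$. So $[x]=0$, and $\Theta x=0$ by \eqref{cancel}.
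\end{proof}

\subsection{Kernel decoupling}
For nef classes, write $L'\gtrsim L$ if $\lambda L'-L$ is nef for some $\lambda>0$. Collections of equal length are compared entry by entry. We put $K(\cL)=\ker(L_1\cdots L_m)\cap M^l$.

\begin{defn}
A collection $\cL$ of $m\le n-2l$ nef classes is \emph{$l$-regular} if $L_1'\cdots L_m'C^2$ is injective on $M^{l-1}$ whenever $\cL'\gtrsim\cL$ and $C\gtrsim L_i$ for some $i$.
\end{defn}

Regularity passes to subcollections and to all $\cL'\gtrsim\cL$. It supplies the injectivity hypothesis each time Lemma \ref{pos} is used in this subsection. We use $\Theta$ both for a subcollection and for its product.

\begin{lem}\label{mono}
If $\cL$ is $l$-regular and $\cL'\gtrsim\cL$, then $K(\cL')\subset K(\cL)$.
\end{lem}

\begin{proof}
Changing one entry at a time, we may assume that $\cL=(\Theta,A)$ and $\cL'=(\Theta,N)$. After rescaling $N$, we can write $N=A+B$ with $B\gtrsim A$. For $x\in K(\cL')$, Lemma \ref{pos} with $C=N$ gives $h_{\Theta A}(x)\ge0$ and $h_{\Theta B}(x)\ge0$. Their sum is $h_{\Theta N}(x)=0$. Hence $\Theta Ax=0$.
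\end{proof}

\begin{lem}[Exchange lemma]\label{exch}
If $(\Theta,A,B)$ is $l$-regular and $N=A+B$, then
\[
K(\Theta,A,B)\subset K(\Theta,A)+K(\Theta,B)+K(\Theta,N,N).
\]
\end{lem}

\begin{proof}
Replace $M$ by $M_{\Theta\omega^r}$, where $r$ is chosen so that the new module has degree $2l+2$. By \eqref{cancel}, the pair $(A,B)$ is $l$-regular on it, and the kernels of $A$, $B$ and $N^2$ in degree $l$ pull back to the three spaces on the right. So we may assume that $n=2l+2$ and that $\Theta$ is empty.

Put $E=K(A,B)$ and $Z=K(N)$. Lemma \ref{mono} gives
\[
K(N,N)\subset K(A,N)\subset E,\qquad K(N,B)\subset E,\qquad AZ=BZ=0 .
\]

\emph{Step 1: $AE\subset NE$.} Let $x\in E$. The element $ANx$ is orthogonal to $K(N,N)$, so $ANx=N^2y$ for some $y\in M^l$. Set
\[
u=y-x,\qquad a=Ny-Ax=Au+By .
\]
Then $Na=0$. From $ABx=0$ we get $Aa=ANu$ and $Ba=BNy$. Consequently
\begin{equation}\label{twoways}
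(-1)^lQ(a,a)=h_{AN}(u)+h_{BN}(y).
\end{equation}
Since $N$ kills $ANu$ and $BNy$, both terms on the right are nonnegative by Lemma \ref{pos}.

On the other hand, $a=Au+By$ is orthogonal to $\omega Z$. Lemma \ref{pos} for the empty product shows that $Q(z,\omega^2z)\ne0$ for nonzero $z\in Z$. So Lemma \ref{middle} applies with $k=l+1$, and the left side of \eqref{twoways} is nonpositive.

All three terms therefore vanish. By the equality cases, $BNy=0$ and $a=Ny'$ for some $y'\in M^l$. Here $N^2y'=Na=0$. Thus $y,y'\in E$ and $Ax=N(y-y')$.

\emph{Step 2.} By Lemma \ref{pos}, the forms $h_A$ and $h_B$ are positive semidefinite on $E$, with null spaces $K(A)$ and $K(B)$. So $h_N=h_A+h_B$ is an inner product on $E/Z$. By Step 1, the equation $NTx=Ax$ defines an endomorphism $T$ of $E/Z$. It is self-adjoint, because $h_N(x,Tx')=h_A(x,x')$. Hence $E$ is spanned by vectors $x$ with $Ax=\lambda Nx$ for some $\lambda\in\RR$. For such a vector,
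\[
0=ABx=\lambda(1-\lambda)N^2x .
\]
If $\lambda=0$, then $Ax=0$. If $\lambda=1$, then $Bx=0$. Otherwise $N^2x=0$.
\end{proof}

Let $\cL[\alpha]$ be the collection in which $L_i$ is repeated $\alpha_i$ times.

\begin{prop}\label{decouple}
If $\cL[\alpha]$ is $l$-regular, then
\[
\ker\cL^\alpha\cap M^l=\sum_{\emptyset\ne I\subset[m]}\ker L_I^{\alpha_I}\cap M^l.
\]
\end{prop}

\begin{proof}
First let $\alpha=(1,\dots,1)$. The inclusion $\supset$ is Lemma \ref{mono} for the subcollections $(L_i)_{i\in I}$. We prove the other inclusion by induction on $m$, the case $m=1$ being trivial.

Let $S$ be the sum of the kernels $K$ of the $m$ collections obtained from $\cL$ by deleting one entry. Suppose that $\cL'\gtrsim\cL$, and let $\cL''$ arise from $\cL'$ by replacing each of two entries by the sum of the two. Lemmas \ref{exch} and \ref{mono} give $K(\cL')\subset S+K(\cL'')$. Starting from $\cL$, perform this operation at the positions $(1,2),(1,3),\dots,(1,m)$, and then at the same positions again. All entries are now $\gtrsim L_{[m]}$, so Lemma \ref{mono} yields
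\[
K(\cL)\subset S+\ker L_{[m]}^m\cap M^l .
\]
The induction hypothesis applies to the summands of $S$.

For general $\alpha$, apply this case to $\cL[\alpha]$. A subcollection is given by multiplicities $0\le\beta_i\le\alpha_i$, with support $I$ say. The classes $\sum\beta_iL_i$ and $L_I$ dominate each other. By Lemma \ref{mono}, the subcollection contributes $\ker L_I^{|\beta|}\cap M^l$. For fixed $I$, this is largest when $|\beta|=\alpha_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We may assume that $l\ge0$. Suppose that (1) or (2) holds. We show by induction on $k\le l$ that $\cL[\alpha]$ is $k$-regular whenever $|\alpha|=d-2k$. For $k=0$ this is vacuous, as $M^{-1}=0$.

Assume it for some $k<l$. Proposition \ref{decouple} then holds in degree $k$. The maximum of $\alpha_I$ subject to $|\alpha|=d-2k$ is $|I|+d-m-2k$. Hence the degree $k$ parts of (1) and (2) are equivalent, and both hold. By Lemma \ref{mono}, any collection that dominates one of these $\cL[\alpha]$ has a product injective on $M^k$.

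Now let $|\beta|=d-2k-2$, $\cL'\gtrsim\cL[\beta]$ and $C\gtrsim L_i$. Up to order, $(\cL',C,C)\gtrsim\cL[\beta+2e_i]$, where $e_i$ is the $i$-th basis vector. So $\cL[\beta]$ is $(k+1)$-regular.

The induction has established both (1) and (2). The formula for the kernel is Proposition \ref{decouple} in degree $l$.
\end{proof}

\section{Geometric applications}\label{secapp}

By classical Hodge theory, for each $e\ge0$ the spaces $M^k=H^{e+k,k}(X)$ form a Lefschetz module of degree $n-e$. The cone is the K\"ahler cone, and $Q(x,y)$ is a constant multiple of $\int_Xx\bar y$.

\subsection{Semiample classes}
For linear independence we need the following fact \cite[Proposition 8.2.6]{Del}. If $U\subset X$ is Zariski open and $Z\subset U$ is a complete algebraic subset, then $H^i(X)$ and $H^i(U)$ have the same image in $H^i(Z)$.

\begin{proof}[Proof of Theorem \ref{geom}]
We may assume that the $L_i$ are basepoint-free. A monomial in the $L_i$ times a class $[V]$ is then represented by an effective cycle, and a sum of such classes vanishes only if each term does.

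\emph{The kernel.} Use the definition of lefness with exponents equal to $1$ outside $I$, and expand the powers of $L_I$. This shows that $L_I$ is $(|I|+d-m)$-lef below degree $l$.

Let $p+q=j$. By conjugation we may assume that $e=p-q\ge0$. Apply Theorem \ref{alg} to $M^k=H^{e+k,k}(X)$, with $(d-e,q)$ in place of $(d,l)$. Its condition (2) holds by Proposition \ref{single}, since $e+2k<2l$ for $k<q$. Summing over $(p,q)$, we obtain
\[
\ker\cL^\alpha\cap H^j(X)=\sum_{\emptyset\ne I\subset[m]}\ker L_I^{\alpha_I}\cap H^j(X).
\]
As $\alpha_I+j\le|I|+d-m$, Proposition \ref{single} describes each summand. This proves (1), and shows that the classes in (2) span the kernel.

\emph{Linear independence.} Passing to $\cL[\alpha]$, we may assume that $\alpha=(1,\dots,1)$ and $m=d-2l$. We argue by induction on $m$. Suppose that $\sum a_i[V_i]=0$, where the $V_i$ are distinct subvarieties of codimension $l$ killed by $L_1\cdots L_m$.

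Choose $Y\in|L_m|$ general, and put $U=X\setminus Y$. Since $L_m$ is $(2l+1)$-lef below degree $l$, the estimate \eqref{delta} with $c=1$ and $j=2l$ gives $\delta(V)\ge2l$ for all $V$. By Lemma \ref{weak}, restriction $H^k(X)\to H^k(Y)$ is bijective for $k\le2l-2$. In particular, $Y$ is connected.

We first show that $a_i=0$ if $L_m\cdot[V_i]\ne0$. Such $V_i$ exist only if $m\ge2$. In that case $\cL'=(L_1,\dots,L_{m-1})|_Y$ is $(d-1)$-lef below degree $l$. Indeed, a subvariety $W\subset Y$ of codimension $k<l$ has class $x|_Y$ with $x\ne0$. For $|\beta|=d-1-2k$, the class $(\cL')^\beta\cdot[W]$ pushes forward to $\cL^{(\beta,1)}x$, which is nonzero by (1).

The $V_i$ with $L_m\cdot[V_i]=0$ are disjoint from $Y$. The others cut out nonzero effective cycles on $Y$, and these have no common components because $Y$ is general. By effectivity, each component is killed by $L_1\cdots L_{m-1}$. Restricting the relation to $Y$ and using induction, we find that the coefficients of these $V_i$ vanish.

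The union $Z$ of the remaining $V_i$ lies in $U$. Lemma \ref{weak} gives $H^{2n-2l+1}(U,Z)=0$, so $H^{2n-2l}(U)\to H^{2n-2l}(Z)$ is onto. By the fact quoted above, $H^{2n-2l}(X)\to H^{2n-2l}(Z)$ is onto as well. Dually, $H_{2n-2l}(Z)\to H_{2n-2l}(X)$ is injective, and the remaining $a_i$ vanish.
\end{proof}

\subsection{Nef classes}
We record three consequences of Section \ref{secmod} for a connected compact K\"ahler manifold $W$ with K\"ahler class $\omega$.
\begin{enumerate}
\item[(a)] A product $\Theta$ of $m\le\dim W$ nef classes is nonzero if and only if $\int_W\Theta\omega^{\dim W-m}>0$. This is \eqref{cancel} with $k=0$.
\item[(b)] Let $m=\dim W-2$ and $q(x,y)=\int_W\Theta xy$ on $H^{1,1}(W,\RR)$. If $C$ is nef, $\Theta C\ne0$ and $q(x,C)=0$, then $q(x,x)\le0$. If moreover $q(C,C)>0$, equality forces $\Theta x=0$.
\item[(c)] If $L$ and $F$ are nef, $c,r\ge1$, and $L^c$, $F^r$, $(L+F)^{c+r}$ are all nonzero, then $L^cF^r\ne0$. This is Theorem \ref{alg} with $l=0$.
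\end{enumerate}
The last assertion of (b) is Lemma \ref{pos} with $l=1$. For the first, $q$ has at most one positive eigenvalue by Proposition \ref{descent}. If $q(x,x)>0$, then $q$ is negative semidefinite on $x^\perp$. Since $C\in x^\perp$ and $q(C,C)\ge0$, the class $C$ lies in the radical of $q$. This means $\Theta C=0$, a contradiction.

We also use Kodaira's lemma in the following form \cite[Theorem 0.5]{DP}, \cite[Theorem 1.4]{Bou}. A nef class with positive top self-intersection pulls back, under a suitable modification, to $\omega+\sum a_i[E_i]$, where $\omega$ is K\"ahler, $a_i>0$ and the $E_i$ are prime divisors. After further blow-ups we may take the $E_i$ smooth.

\begin{prop}\label{nefsingle}
Let $L\in H^{1,1}(X,\RR)$ be nef, and let $c\ge1$ satisfy $L^{c+2}\ne0$. Then $\ker L^c\cap H^{1,1}(X,\RR)$ is spanned by the classes of prime divisors that it contains.
\end{prop}

\begin{proof}
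Put $r=n-c-2$. If $r=0$, let $X'=X$ and $F=0$, with the convention $F^0=1$. If $r\ge1$, take a very ample class $A$. Let $\sigma:X'\to X$ be the blow-up of the smooth connected intersection of $r+1$ general members of $|A|$. Let $F$ be the pullback of the hyperplane class under the resulting morphism $X'\to\PP^r$. We omit pullbacks from the notation. Then
\[
H^{1,1}(X',\RR)=H^{1,1}(X,\RR)\oplus\RR F,\qquad \sigma_*F^r=A^r .
\]
In both cases $F^{r+1}=0$ and $\int F^rL^{c+2}>0$, so $\int(L+F)^n>0$. Choose a modification $\mu:\widetilde X\to X'$ on which $L+F=\omega+\sum a_i[E_i]$ as above.

\emph{Step 1.} For $0\le s\le c$, put $\Theta_s=F^rL^s\omega^{c-s}$ and $K_s=\ker\Theta_s\cap H^{1,1}(\widetilde X,\RR)$. We claim that for $s\ge1$,
\begin{equation}\label{lower}
K_s\subset K_{s-1}+\Span\{[E_i]:[E_i]\in K_s\}.
\end{equation}
Let $\Psi=F^rL^{s-1}\omega^{c-s}$, so that $\Theta_s=\Psi L$ and $\Theta_{s-1}=\Psi\omega$. Let $q(x,y)=\int\Psi\omega xy$. We have $q(L,L)>0$ and $q(K_s,L)=0$. By (b), $q$ is negative semidefinite on $K_s$, and its isotropic vectors there lie in $K_{s-1}$.

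Given $x\in K_s$, we may therefore subtract a combination of the $[E_i]\in K_s$ so that $x$ becomes $q$-orthogonal to all of them. Then $\int_{E_i}\Psi x^2\le0$ for every $i$, as follows.
\begin{itemize}
\item If $[E_i]\notin K_s$, apply (b) on $E_i$ with $C=L$.
\item If $[E_i]\in K_s$, then either $\Psi|_{E_i}=0$, or (a) allows us to apply (b) on $E_i$ with $C=\omega$.
\end{itemize}
Since $\Psi F=0$,
\[
0=\int\Psi(L+F)x^2=q(x,x)+\sum a_i\int_{E_i}\Psi x^2 .
\]
Every term is nonpositive, so $q(x,x)=0$ and $x\in K_{s-1}$. This proves \eqref{lower}.

\emph{Step 2.} Let $x\in H^{1,1}(X,\RR)$ satisfy $L^cx=0$, so that $x\in K_c$. Iterate \eqref{lower}, and cancel the powers of $\omega$ by \eqref{cancel}. We get $F^r(x-\sum b_i[E_i])=0$, where the sum runs over divisors with $F^rL^c[E_i]=0$. Push this forward to $X'$ and discard the vanishing terms. The result is
\begin{equation}\label{down}
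F^r\Big(x-\sum b_i[D_i]\Big)=0,\qquad F^rL^c[D_i]=0,\qquad F^r[D_i]\ne0,
\end{equation}
where the $D_i=\mu(E_i)$ are prime divisors. If $r=0$, the proof is complete.

Let $r\ge1$, and write $[D_i]=x_i+m_iF$ with $x_i\in H^{1,1}(X,\RR)$. Pushing \eqref{down} forward to $X$ and cancelling $A^r$ by \eqref{cancel} gives
\[
x=\sum b_ix_i,\qquad L^cx_i=0 .
\]
Suppose that $m_i\ne0$. Then the classes
\[
F^r[D_i],\qquad L^c[D_i]=m_iL^cF,\qquad L^{c+1}F^{r-1}[D_i]=m_iL^{c+1}F^r
\]
are all nonzero. Hence $F^r$, $L^c$ and $(L+F)^{c+r}$ are nonzero on $E_i$. By (c) and (a), $\int_{E_i}F^rL^c\omega>0$, which contradicts $F^rL^c[E_i]=0$. So $m_i=0$, and $x_i=\sigma_*[D_i]$ is the class of a prime divisor on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
The case $n=2$ is trivial. For $n\ge3$, apply Theorem \ref{alg} to $M^k=H^{k,k}(X)$ with $d=n$, $l=1$ and $m=n-2$. Its condition (2) is the hypothesis $L_I^{|I|+2}\ne0$. Taking real parts, we find that the kernel of $L_1\cdots L_{n-2}$ on $H^{1,1}(X,\RR)$ is the sum of the kernels of the $L_I^{|I|}$. By Proposition \ref{nefsingle}, each of these is spanned by classes of prime divisors.
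\end{proof}

\end{document}
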